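```latex
\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\rz}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\skp}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}

\title{Convergence and converse results for linear sampling
with non-normal far field operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

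\begin{document}
\maketitle

\begin{abstract}
We study the linear sampling method of inverse scattering for far field
operators $F$ that need not be normal, as for absorbing media or a limited
aperture. We prove that the method characterizes the scatterer when ordinary
Tikhonov regularization is used, both for exact data and for noisy data with
Morozov's principle. We also show that Kirsch's original $(F^*F)^{1/4}$
criterion remains valid for smooth absorbing media. In the proofs, accretivity
and Lavrentiev regularization take the place of eigenfunction expansions.
\end{abstract}

\section{Introduction}
\label{sec:intro}
The linear sampling method of Colton and Kirsch~\cite{CK96} is a standard tool
of inverse scattering theory. It decides whether a point $z$ belongs to an
unknown scatterer $D$ by inspecting regularized solutions of the far field
equation $Fg=\phi_z$. According to the classical theory, \emph{some} approximate
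solutions have Herglotz wave functions that stay bounded in $D$ if and only if
$z\in D$. That theory does not say that the solutions computed in practice, by
Tikhonov regularization and Morozov's principle~\cite{CPP}, are among them.

For normal $F$ this gap was closed by Arens~\cite{Ar} and
Arens/Lechleiter~\cite{AL}; see Hanke~\cite{Ha} for impedance tomography. Their
work builds on the theorem of Kirsch~\cite{Ki98,Ki99} that, for normal $F$, one
has $z\in D$ if and only if $\phi_z\in\R((F^*F)^{1/4})$. Absorption or a limited
aperture destroys normality, in general. The rigorous results for that situation
concern modified methods: the inf-criterion and the $F_\sharp$-method, see
Kirsch/Grinberg~\cite{KG}, and the generalized linear sampling method of
Audibert/Haddar~\cite{AH}, which changes the penalty term. To our knowledge it
has remained open whether the two original methods are still valid; cf.~the
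discussions in \cite{AH} and \cite[Chapter 2]{CCH}.

We show that they are, the second one under a smoothness assumption. The approach
comes from Plato~\cite{Pl}, who obtained converse results for Lavrentiev
regularization without a spectral decomposition. His main step is to arrange that
the two vectors in a cross term differ by an accretive transformation, so that
the term has a known sign. Noisy data are then reduced to exact data by balancing
two monotone functions of the parameter. We apply the first idea to the Tikhonov
solution and its residual, and the second one to Morozov's principle.

Much of the analysis applies to general equations
\begin{equation}\label{eq:main}
Ag=\phi
\end{equation}
in a complex Hilbert space $\Y$, with operators of the following type. Inner
products are linear in the first argument, and $\R$ denotes the range.

\begin{definition}\label{def:fact}
An operator $A:\Y\to\Y$ has a \emph{coercive factorization} if $A=H^*TH$. Here
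$\X$ is a Hilbert space, $H:\Y\to\X$ is bounded and injective with dense range,
and $T:\X\to\X$ is linear and satisfies, for some constants $0<c\le1\le M$,
\begin{equation}\label{eq:coercive}
\norm{T}\le M,\qquad \re\skp{Tx}{x}\ge c\norm{x}^2\quad\text{for }x\in\X .
\end{equation}
\end{definition}

Then $A^*=H^*T^*H$ is of the same type. Both $A$ and $A^*$ are injective and
accretive, i.e., $\re\skp{Ag}{g}\ge0$ for all $g$. Since $T$ is invertible, each
$\phi\in\R(H^*)$ has the form $\phi=H^*Tv$ with a unique $v\in\X$.

\begin{example}\label{ex:scat}
Let $k>0$, and let $D\subset\rz^3$ be a bounded open Lipschitz set with connected
exterior $\rz^3\setminus\overline D$. Let the contrast $q\in L^\infty(D)$,
extended by zero, satisfy
\[
\im q\ge0,\qquad \re(e^{i\vartheta}q)\ge q_0>0\quad\text{a.e.~in }D
\]
for some $\vartheta\in\rz$. For $v\in L^2(D)$ let
$u_v\in W^{2,2}_{\rm loc}(\rz^3)$ be the radiating solution of
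$\Delta u+k^2(1+q)u=-k^2qv$. Its far field is defined by
$u_v(x)=|x|^{-1}e^{ik|x|}\big(u_v^\infty(x/|x|)+O(|x|^{-1})\big)$. We assume that
$k$ is not a transmission eigenvalue: if $v\in L^2(D)$ solves $\Delta v+k^2v=0$
in $D$ and $u_v=0$ outside $D$, then $v=0$. This holds for every $k$ if
$\im q>0$ a.e.~in $D$.

Let $\Gamma\subset\Sp$ be a nonempty open set of incident and observation
directions, and let $\Y=L^2(\Gamma)$. We put
\[
U_g(x)=\int_\Gamma e^{ikx\cdot\xi}g(\xi)\,ds(\xi),\qquad Hg=U_g|_D,\qquad
Fg=u_{Hg}^\infty|_\Gamma,\qquad \phi_z(\xi)=e^{-ik\xi\cdot z}.
\]
Thus $U_g$ is the Herglotz wave function, $F$ is the far field operator, and
$\skp{g}{\phi_z}=U_g(z)$. One has
\[
F=H^*T_qH\qquad\text{with}\quad T_qv=\tfrac{k^2}{4\pi}\,q\,(v+u_v)|_D .
\]
Let $P$ be the orthogonal projection of $L^2(D)$ onto $\X=\overline{\R(H)}$.
There is a number $\omega$ with $|\omega|=1$ such that $A=\omega F$ has a
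coercive factorization with $T=\omega PT_q|_\X$, and
\begin{equation}\label{eq:range}
\phi_z\in\R(H^*)\iff z\in D .
\end{equation}
These known facts are recalled in Proposition~\ref{prop:scat}. For $z\in D$ let
$v_z\in\X$ be the solution of $H^*T_qv_z=\phi_z$. It is the incident part of the
solution of the interior transmission problem with source point $z$.
\end{example}

The linear sampling method applies Tikhonov regularization to \eqref{eq:main}:
\begin{equation}\label{eq:tikh}
g_\alpha=(A^*A+\alpha I)^{-1}A^*\phi,\qquad\alpha>0 .
\end{equation}
Replacing $A=\omega F$ by $F$ multiplies $g_\alpha$ by $\omega$, so the method
does not require knowledge of $\omega$.

The paper is organized as follows. Section~\ref{sec:exact} treats linear sampling
with exact data. Section~\ref{sec:lav} contains direct and converse results for
Lavrentiev regularization of the far field equation. They are applied to noisy
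data in Section~\ref{sec:noisy} and to the $(F^*F)^{1/4}$ criterion in
Section~\ref{sec:picard}. Auxiliary results on the Helmholtz equation are
collected in Section~\ref{sec:aux}. Our main results are
Theorems~\ref{th:exact}, \ref{th:noisy}, \ref{th:noisy-scat} and~\ref{th:picard}.
Throughout, $A$ has a coercive factorization.

\section{Linear sampling in case of exact data}
\label{sec:exact}
\subsection{Introductory remarks}
We begin with arbitrary approximate solutions. Part (a) of the next lemma is the
classical half of the theory of linear sampling. Arguments as in part (b) are
familiar from the generalized linear sampling method~\cite{CCH}.

\begin{lemma}\label{lem:approx}
Let $(g_n)\subset\Y$ satisfy $Ag_n\to\phi$.
\begin{enumerate}
\item[(a)] If $\phi\notin\R(H^*)$, then $\norm{Hg_n}\to\infty$.
\item[(b)] If $\phi=H^*Tv$ and $\limsup_n\re\skp{Ag_n-\phi}{g_n}\le0$, then
$Hg_n\to v$ and $\skp{\phi}{g_n}\to\skp{Tv}{v}$.
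\end{enumerate}
\end{lemma}
\begin{proof}
(a) Otherwise a subsequence of $(Hg_n)$ has a weak limit $x$, and $\phi=H^*Tx$.

(b) From $c\norm{Hg_n}^2\le\re\skp{Ag_n-\phi}{g_n}+M\norm{v}\norm{Hg_n}$ we see
that $(Hg_n)$ is bounded. Each weak cluster point $x$ satisfies $H^*Tx=\phi$.
Hence $Hg_n\rightharpoonup v$. In the estimate
\[
c\norm{Hg_n-v}^2\le\re\skp{Ag_n-\phi}{g_n}-\re\skp{T(Hg_n-v)}{v}
\]
the last term therefore tends to zero, and $Hg_n\to v$ follows. Finally we have
$\skp{\phi}{g_n}=\skp{Tv}{Hg_n}$.
\end{proof}

Two questions remain for the solutions \eqref{eq:tikh}:
\begin{itemize}
\item Does $Hg_\alpha$ stay bounded if $\phi\in\R(H^*)$?
\item The operator $H$ depends on the unknown scatterer. Does the computable
number $\skp{\phi}{g_\alpha}$ reveal whether $\phi\in\R(H^*)$?
\end{itemize}
Both answers turn out to be positive.

\subsection{The main result in case of exact data}
Let $\gamma=\sqrt\alpha$ and $w_\alpha=\gamma(AA^*+\alpha I)^{-1}\phi$. Then
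\eqref{eq:tikh} takes the usual augmented form
\begin{equation}\label{eq:system}
Ag_\alpha+\gamma w_\alpha=\phi,\qquad A^*w_\alpha-\gamma g_\alpha=0 .
\end{equation}
So the solution is, up to a positive factor, the image of the residual under the
accretive operator $A^*$. As in the proof of \cite[Theorem 3.8]{Pl}, such a
relation fixes the sign of a cross term.

\begin{lemma}\label{lem:sign}
For all $\phi\in\Y$ and $\alpha>0$ we have
\begin{equation}\label{eq:sign}
\skp{\phi-Ag_\alpha}{g_\alpha}=\skp{Aw_\alpha}{w_\alpha}.
\end{equation}
In particular, the pair $y=(Hg_\alpha,Hw_\alpha)\in\X\oplus\X$ satisfies
\begin{equation}\label{eq:energy}
c\norm{y}^2\le\re\skp{\phi}{g_\alpha}\le|\skp{\phi}{g_\alpha}|\le M\norm{y}^2 .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:system}, the left-hand side of \eqref{eq:sign} equals
$\skp{w_\alpha}{\gamma g_\alpha}=\skp{w_\alpha}{A^*w_\alpha}$. Thus
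$\skp{\phi}{g_\alpha}=\skp{THg_\alpha}{Hg_\alpha}+\skp{THw_\alpha}{Hw_\alpha}$,
and \eqref{eq:coercive} gives \eqref{eq:energy}.
\end{proof}

We compare $\skp{\phi}{g_\alpha}$ with its counterpart for the selfadjoint
operator $S=H^*H$,
\[
J_\alpha(\phi)=\skp{S(S^2+\alpha I)^{-1}\phi}{\phi}.
\]
As $\alpha$ decreases to zero, $J_\alpha(\phi)$ increases. By the spectral
theorem its limit is finite if and only if $\phi\in\R(S^{1/2})=\R(H^*)$.

\begin{theorem}\label{th:exact}
Let $A$ have a coercive factorization, and let $\phi\in\Y$.
\begin{enumerate}
\item[(a)] For every $\alpha>0$,
\[
\frac{c}{(M+1)^2}\,J_\alpha(\phi)\le|\skp{\phi}{g_\alpha}|
\le\frac{M(M+1)^2}{c^2}\,J_\alpha(\phi).
\]
\item[(b)] If $\phi=H^*Tv$, then $Hg_\alpha\to v$ and
$\skp{\phi}{g_\alpha}\to\skp{Tv}{v}$ as $\alpha\to0$.
\item[(c)] If $\phi\notin\R(H^*)$, then $\norm{Hg_\alpha}\to\infty$ and
$|\skp{\phi}{g_\alpha}|\to\infty$ as $\alpha\to0$.
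\end{enumerate}
\end{theorem}
\begin{proof}
(a) We omit the index $\alpha$. Let $g^0,w^0,y^0$ be the corresponding elements
for $T=I$, i.e., for $S$ in place of $A$. Lemma~\ref{lem:sign} with $c=M=1$ gives
$\norm{y^0}^2=J_\alpha(\phi)$. Subtraction of the two systems \eqref{eq:system}
yields
\[
H^*(THg-Hg^0)+\gamma(w-w^0)=0,\qquad H^*(T^*Hw-Hw^0)-\gamma(g-g^0)=0 .
\]
Take inner products with $g-g^0$ and $w-w^0$, respectively, and add the real
parts. The terms containing $\gamma$ cancel, so that
$\re\skp{(T\oplus T^*)y-y^0}{y-y^0}=0$. This implies
\[
c\norm{y}^2+\norm{y^0}^2\le(M+1)\norm{y}\norm{y^0},
\]
and hence $\norm{y^0}/(M+1)\le\norm{y}\le(M+1)\norm{y^0}/c$. Now apply
\eqref{eq:energy}.

(b), (c) Since $A^*$ is injective, we have
$\phi-Ag_\alpha=\alpha(AA^*+\alpha I)^{-1}\phi\to0$. Moreover
$\re\skp{Ag_\alpha-\phi}{g_\alpha}\le0$ by \eqref{eq:sign}. The assertions follow
from Lemma~\ref{lem:approx} and \eqref{eq:energy}.
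\end{proof}

Together with \eqref{eq:range} this removes the normality assumption from the
theorems of Arens and Lechleiter on Tikhonov regularization.

\begin{corollary}\label{cor:exact}
In the situation of Example~\ref{ex:scat}, let $g=(F^*F+\alpha I)^{-1}F^*\phi_z$
and $\alpha\to0$. If $z\in D$, then $U_g\to v_z$ in $L^2(D)$ and
$U_g(z)\to v_z(z)\ne0$. If $z\notin D$, then $\norm{U_g}_{L^2(D)}\to\infty$ and
$|U_g(z)|\to\infty$.
\end{corollary}

Here we have used that $L^2$-convergence of solutions of the Helmholtz equation
implies pointwise convergence in the interior.

\section{Direct and converse results for Lavrentiev regularization}
\label{sec:lav}
\subsection{Preliminaries}
The remaining results are derived from the behaviour of the Lavrentiev solutions
\[
\ell_\gamma=(A+\gamma I)^{-1}\phi,\qquad r(\gamma)=\norm{\ell_\gamma},
\qquad\gamma>0 .
\]
The same objects for $A^*$ are denoted by $\ell^*_\gamma$ and $r_*(\gamma)$.
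Accretivity gives $\norm{(A+\gamma I)^{-1}}\le1/\gamma$ and
$\norm{(A+\gamma I)^{-1}A}\le1$. It also gives
\[
AA^*+\gamma^2I\le(A+\gamma I)(A+\gamma I)^*\le2(AA^*+\gamma^2I),
\]
and inversion of these operator inequalities shows that
\begin{equation}\label{eq:r-tikh}
r(\gamma)^2\le\skp{(AA^*+\gamma^2I)^{-1}\phi}{\phi}\le2r(\gamma)^2 .
\end{equation}
The function $r$ is decreasing \cite[Lemma 6.4]{Pl}. Since $\R(A)$ is dense, we
have \cite[Proposition 2.1]{Pl}
\begin{equation}\label{eq:r-zero}
\norm{A\ell_\gamma-\phi}=\gamma r(\gamma)\to0\quad\text{as }\gamma\to0 .
\end{equation}

\subsection{Direct results}
For $v\in\X$ let
\[
E(\gamma,v)^2=\min_{g\in\Y}\big\{\norm{Hg-v}^2+\gamma\norm{g}^2\big\}.
\]
Density of $\R(H)$ implies $E(\gamma,v)\to0$ as $\gamma\to0$. The following
estimate is a version of C\'ea's lemma.

\begin{proposition}\label{prop:direct}
If $\phi=H^*Tv$, then $\sqrt\gamma\,r(\gamma)\le(M/c)E(\gamma,v)$. In particular,
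$r(\gamma)=o(\gamma^{-1/2})$ as $\gamma\to0$.
\end{proposition}
\begin{proof}
Put $e=H\ell_\gamma-v$, so that $H^*Te+\gamma\ell_\g�=0$ with
$\ell_\g�:=\ell_\gamma$. Testing with $\ell_\gamma-g$, where $g\in\Y$ is
arbitrary, gives
\[
\skp{Te}{e}+\gamma\norm{\ell_\gamma}^2=\skp{Te}{Hg-v}+\gamma\skp{\ell_\gamma}{g}.
\]
By \eqref{eq:coercive} and the Cauchy--Schwarz inequality,
\[
c\,(\norm{e}^2+\gamma\norm{\ell_\gamma}^2)^{1/2}
\le M(\norm{Hg-v}^2+\gamma\norm{g}^2)^{1/2}.\qedhere
\]
\end{proof}

As a first application we treat other filter methods, such as the truncated
singular value decomposition and Landweber's iteration.

\begin{corollary}\label{cor:filter}
Let $g=f_\alpha(A^*A)A^*\phi$, where the Borel functions $f_\alpha$ satisfy
\[
|f_\alpha(s)|\le\frac{C}{s+\alpha},\qquad
|1-sf_\alpha(s)|^2\le\frac{C^2\alpha}{s+\alpha}\qquad(0\le s\le\norm{A}^2).
\]
If $\phi=H^*Tv$, then $Hg\to v$ as $\alpha\to0$. If $\phi\notin\R(H^*)$, then
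$|\skp{Ag}{g}|\ge c\norm{Hg}^2\to\infty$.
\end{corollary}
\begin{proof}
With $\gamma=\sqrt\alpha$, estimate \eqref{eq:r-tikh} gives
$\norm{g}\le\sqrt2\,Cr(\gamma)$ and $\norm{Ag-\phi}\le\sqrt2\,C\gamma r(\gamma)$.
Now use \eqref{eq:r-zero}, Proposition~\ref{prop:direct} and
Lemma~\ref{lem:approx}.
\end{proof}

For smooth media we gain a logarithmic factor. The proof uses the duality between
Runge approximation and unique continuation, as in R\"uland/Salo~\cite{RS}. From
now on, $C$ and $b$ denote positive constants which may change from line to line.

\begin{proposition}\label{prop:smooth}
In the situation of Example~\ref{ex:scat}, let $\partial D$ be of class
$C^\infty$ and $q\in C^\infty(\overline D)$. For $\phi=\phi_z$ with $z\in D$ we
have
\[
r(\gamma)^2+r_*(\gamma)^2\le\frac{C}{\gamma\,(\log\gamma)^2}
\qquad\text{for }0<\gamma\le e^{-2}.
\]
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:direct} and Proposition~\ref{prop:scat}(c), it suffices
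to show $E(\gamma,v)\le C/|\log\gamma|$ for $v=v_z$ and $v=\overline{v_z}$. In
both cases $v$ solves the Helmholtz equation in $D$, and
$v\in C^\infty(\overline D)$ by Lemma~\ref{lem:reg}.

Write $E=E(\gamma,v)>0$, let $g$ be the minimizer in its definition, and put
$\psi=v-Hg$. The normal equation reads $H^*\psi=\gamma g$. Therefore
\[
E^2=\norm{\psi}^2+\gamma^{-1}\norm{H^*\psi}^2=\skp{\psi}{v}.
\]
Let $a=\max\{1,|D|^{1/2}\}$, and consider the measure $d\mu=\psi\,dx/(aE)$ on
$\overline D$. Its total variation is at most $1$. In the notation
\eqref{eq:potential} we have $\norm{\hat\mu}_{L^2(\Gamma)}\le\sqrt\gamma=e^{-L}$,
with $L=\frac12|\log\gamma|\ge1$.

Extend $\overline v$ to a function $\eta\in C_c^\infty(\rz^3)$. The smooth
function $\rho=(\Delta+k^2)\eta$ vanishes in $D$. Hence
$|\rho(x)|\le C_N\dist(x,D)^N$ for every $N$. Identity \eqref{eq:duality} and
Lemma~\ref{lem:small}(b) now give
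\[
\frac Ea=\int\eta\,d\mu=-\int_{\rz^3\setminus\overline D}\rho\,w_\mu\,dx
\le C\sup_{h>0}h^{N-1}e^{-bh^\nu\sqrt L}\le CL^{-(N-1)/(2\nu)} .
\]
The choice $N\ge2\nu+1$ completes the proof.
\end{proof}

\subsection{A converse result}
The order $\gamma^{-1/2}$ in Proposition~\ref{prop:direct} separates the interior
of the scatterer from its exterior. No smoothness is needed for this.

\begin{theorem}\label{th:converse}
In the situation of Example~\ref{ex:scat}, let $\phi=\phi_z$. If
$r(\gamma)=O(\gamma^{-1/2})$ or $r_*(\gamma)=O(\gamma^{-1/2})$ as $\gamma\to0$,
then $z\in\overline D$.
\end{theorem}
\begin{proof}
We consider $r$; for $r_*$ replace $T$ by $T^*$.

1) For $f\in\Y$ and $x=(A+\gamma I)^{-1}f$ we have
\[
c\norm{Hx}^2+\gamma\norm{x}^2\le\norm{f}\norm{x}
\le\gamma\norm{x}^2+\norm{f}^2/(4\gamma),
\]
so $\norm{H(A+\gamma I)^{-1}}\le(4c\gamma)^{-1/2}$. Since
$\frac{d}{d\gamma}\ell_\gamma=-(A+\gamma I)^{-1}\ell_\gamma$, it follows that
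\[
\norm{H\ell_\gamma}\le\norm{H\ell_1}+\int_\gamma^1\frac{r(s)}{2\sqrt{cs}}\,ds
=O(|\log\gamma|).
\]
Thus the functions $\psi_\gamma=TH\ell_\gamma\in L^2(D)$ satisfy
\[
\norm{\psi_\gamma}=O(|\log\gamma|),\qquad
\norm{\phi_z-H^*\psi_\gamma}=\gamma r(\gamma)=O(\sqrt\gamma).
\]

2) Assume that $z\notin\overline D$. The set $K=\overline D\cup\{z\}$ has a
connected complement. Let $\mu_z$ be the Dirac measure at $z$, and put
\[
m_\gamma=1+\norm{\psi_\gamma}_{L^1(D)},\qquad
\mu=(\mu_z-\psi_\gamma\,dx)/m_\gamma,\qquad L=\tfrac14|\log\gamma| .
\]
This measure is supported in $K$ and has total variation $1$. For small $\gamma$
we have $\norm{\hat\mu}_{L^2(\Gamma)}\le e^{-L}$ and $m_\gamma\le CL$. Fix
$\eta\in C_c^\infty(\rz^3\setminus\overline D)$ which coincides near $z$ with a
plane wave of wave number $k$ and satisfies $\eta(z)=1$. Then
$\rho=(\Delta+k^2)\eta$ has compact support outside $K$. Identity
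\eqref{eq:duality} and Lemma~\ref{lem:small}(a) yield
\[
\frac1{CL}\le\frac1{m_\gamma}=\int\eta\,d\mu=-\int\rho\,w_\mu\,dx
\le Ce^{-b\sqrt L}.
\]
This is impossible for large $L$.
\end{proof}

\section{Linear sampling in case of noisy data}
\label{sec:noisy}
\subsection{Introductory remarks}
In inverse scattering the noise affects the operator. Let $\phi\ne0$, and suppose
that for each small $\delta>0$ a bounded linear operator $A^\delta$ with
\[
\norm{A^\delta-A}\le\delta
\]
is given. It need not be accretive. Let $g_\alpha^\delta$ be defined by
\eqref{eq:tikh} with $A^\delta$ in place of $A$. Fix any $\tau>0$. Following
Colton/Piana/Potthast~\cite{CPP}, where $\tau=1$, we put
$g^\delta=g_\alpha^\delta$, with $\alpha>0$ chosen by Morozov's principle
\begin{equation}\label{eq:morozov}
\norm{A^\delta g_\alpha^\delta-\phi}=\tau\delta\norm{g_\alpha^\delta}.
\end{equation}
The left-hand side is increasing in $\alpha$, and the right-hand side is
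decreasing. We assume that \eqref{eq:morozov} has a solution, as is the case
whenever $A^\delta$ has dense range.

The following lemma reduces the problem to Lavrentiev regularization with exact
data. It adapts the balancing argument of \cite[Lemma 4.3]{Pl}.

\begin{lemma}\label{lem:balance}
For every admissible operator $A^\delta$ we have
\[
\frac{r(\delta)}{2+\tau}\le\norm{g^\delta}\le\sqrt5\,\max\{1,1/\tau\}\,r(\delta).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:morozov},
\begin{equation}\label{eq:residual}
\norm{Ag^\delta-\phi}\le(1+\tau)\delta\norm{g^\delta}.
\end{equation}
The lower bound follows from this and the representation
\[
\ell_\delta=(A+\delta I)^{-1}Ag^\delta+(A+\delta I)^{-1}(\phi-Ag^\delta).
\]
For the upper bound let $\tilde g=g_{\delta^2}^\delta$. This element minimizes
the Tikhonov functional with parameter $\delta^2$, and
$\norm{A^\delta\ell_\delta-\phi}\le2\delta r(\delta)$. Hence
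\[
\norm{A^\delta\tilde g-\phi}^2+\delta^2\norm{\tilde g}^2\le5\delta^2r(\delta)^2 .
\]
If $\alpha\ge\delta^2$, then $\norm{g^\delta}\le\norm{\tilde g}\le\sqrt5\,r(\delta)$.
If $\alpha\le\delta^2$, then
$\tau\delta\norm{g^\delta}\le\norm{A^\delta\tilde g-\phi}\le\sqrt5\,\delta r(\delta)$.
\end{proof}

\subsection{The main results in case of noisy data}
We use the computable indicator
\[
\Lambda^\delta=|\skp{\phi}{g^\delta}|+\delta\norm{g^\delta}^2 .
\]
A correction of the form $\delta\norm{g^\delta}^2$ also appears in~\cite{AH}.
Here it enters only the indicator, and not the functional that is minimized.

\begin{theorem}\label{th:noisy}
Let $A$ have a coercive factorization, let $g^\delta$ be determined by
\eqref{eq:morozov}, and let $\delta\to0$.
\begin{enumerate}
\item[(a)] If $\phi=H^*Tv$, then $Hg^\delta\to v$, $\delta\norm{g^\delta}^2\to0$
and $\Lambda^\delta\to|\skp{Tv}{v}|$.
\item[(b)] If $\phi\notin\R(H^*)$, then $\norm{Hg^\delta}\to\infty$ and
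$\Lambda^\delta\to\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma~\ref{lem:balance}, \eqref{eq:r-zero} and \eqref{eq:residual} show that
$Ag^\delta\to\phi$, and that
\begin{equation}\label{eq:cross}
|\skp{Ag^\delta-\phi}{g^\delta}|\le(1+\tau)\delta\norm{g^\delta}^2 .
\end{equation}
In case (a), the right-hand side tends to zero by Lemma~\ref{lem:balance} and
Proposition~\ref{prop:direct}, so Lemma~\ref{lem:approx}(b) applies. In case (b),
Lemma~\ref{lem:approx}(a) gives $\norm{Hg^\delta}\to\infty$, and \eqref{eq:cross}
implies $c\norm{Hg^\delta}^2\le(1+\tau)\Lambda^\delta$.
\end{proof}

In computations one usually plots the norm $\norm{g^\delta}$ itself. It is in
general unbounded as $\delta\to0$ even for sampling points in $D$. The next
theorem shows that it nevertheless identifies the scatterer through its order of
growth.

\begin{theorem}\label{th:noisy-scat}
In the situation of Example~\ref{ex:scat}, let $\norm{F^\delta-F}\le\delta$. Let
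$g_z^\delta$ be the Tikhonov solution of $F^\delta g=\phi_z$ with parameter chosen
by Morozov's principle, and let $\Lambda^\delta(z)$ be the associated indicator.
Then, as $\delta\to0$,
\begin{align*}
z\in D&\quad\Longrightarrow\quad\Lambda^\delta(z)\to|v_z(z)|
\ \text{ and }\ \sqrt\delta\,\norm{g_z^\delta}\to0,\\
z\notin D&\quad\Longrightarrow\quad\Lambda^\delta(z)\to\infty,\\
z\notin\overline D&\quad\Longrightarrow\quad
\limsup\sqrt\delta\,\norm{g_z^\delta}=\infty .
\end{align*}
\end{theorem}
\begin{proof}
Take $A^\delta=\omega F^\delta$. The first two implications follow from
Theorem~\ref{th:noisy} and \eqref{eq:range}. If
$\norm{g_z^\delta}=O(\delta^{-1/2})$, then $r(\delta)=O(\delta^{-1/2})$ by
Lemma~\ref{lem:balance}, and Theorem~\ref{th:converse} gives $z\in\overline D$.
\end{proof}

\begin{remark}
Theorems~\ref{th:exact} and~\ref{th:noisy} use only Definition~\ref{def:fact}. By
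the rotation argument in the proof of Proposition~\ref{prop:scat}, they apply to
every operator $F=H^*TH$ with injective $H$ and
$|\skp{THg}{Hg}|\ge c\norm{Hg}^2$. This is the coercivity hypothesis of the
inf-criterion~\cite{KG}. Configurations with different outer factors, such as
unrelated sets of incident and observation directions, are not covered. We also
do not know whether the upper limit in Theorem~\ref{th:noisy-scat} is always a
limit.
\end{remark}

\section{The $(F^*F)^{1/4}$ criterion}
\label{sec:picard}
We first express the two relevant range conditions by the functions $r$ and
$r_*$. The next lemma is in the spirit of the work of Kato~\cite{Ka} and
Lions~\cite{Li} on square roots of accretive operators.

\begin{lemma}\label{lem:picard}
\begin{enumerate}
\item[(a)] We have $\phi\in\R((AA^*)^{1/4})$ if and only if
$\int_0^1r(\gamma)^2\,d\gamma<\infty$. Similarly, $\phi\in\R((A^*A)^{1/4})$ if
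and only if $\int_0^1r_*(\gamma)^2\,d\gamma<\infty$.
\item[(b)] If both integrals are finite, then $\phi\in\R(H^*)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Integrate \eqref{eq:r-tikh} over $\gamma>0$. Then use the spectral theorem
for $AA^*$, the identity $\int_0^\infty(s+\gamma^2)^{-1}d\gamma=\frac\pi2s^{-1/2}$,
and $r(\gamma)\le\norm{\phi}/\gamma$. The argument for $A^*$ is the same.

(b) We have
$\frac{d}{d\gamma}\skp{\ell_\gamma}{\phi}=-\skp{\ell_\gamma}{\ell_\gamma^*}$, and
the right-hand side is integrable on $(0,1)$. Hence
$c\norm{H\ell_\gamma}^2\le\re\skp{\ell_\gamma}{\phi}$ remains bounded as
$\gamma\to0$. Now apply \eqref{eq:r-zero} and Lemma~\ref{lem:approx}(a).
\end{proof}

\begin{theorem}\label{th:picard}
Consider the situation of Example~\ref{ex:scat}.
\begin{enumerate}
\item[(a)] If $z\notin\overline D$, then $\phi_z$ belongs neither to
$\R((F^*F)^{1/4})$ nor to $\R((FF^*)^{1/4})$. If $\Gamma=-\Gamma$, this also
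holds for $z\in\partial D$.
\item[(b)] If $\partial D$ is of class $C^\infty$ and $q\in C^\infty(\overline D)$,
then $\phi_z$ belongs to both ranges for every $z\in D$.
\end{enumerate}
In particular, for smooth absorbing media and $\Gamma=\Sp$,
\[
z\in D\iff\phi_z\in\R((F^*F)^{1/4}).
\]
\end{theorem}
\begin{proof}
Note that $A^*A=F^*F$ and $AA^*=FF^*$.

(a) Suppose that $\int_0^1r^2\,d\gamma<\infty$. Since $r$ is decreasing, we have
$\gamma r(\gamma)^2\le\int_0^\gamma r(s)^2\,ds$, and Theorem~\ref{th:converse}
gives $z\in\overline D$. The same applies to $r_*$. If $\Gamma=-\Gamma$, then
$r=r_*$ by Proposition~\ref{prop:scat}(c). In this case
Lemma~\ref{lem:picard}(b) and \eqref{eq:range} even give $z\in D$.

(b) The bound in Proposition~\ref{prop:smooth} is integrable at $\gamma=0$, so
Lemma~\ref{lem:picard}(a) applies.
\end{proof}

\begin{remark}
In the normal case, the criterion is deduced from the abstract identity
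$\R((F^*F)^{1/4})=\R(H^*)$. For operators as in Definition~\ref{def:fact}, such
an identity amounts to Kato's square root problem for the inverse operator, which
has a negative answer in general, see McIntosh~\cite{Mc}. Our proof of part (b)
uses the regularity of $v_z$ instead. Whether part (b) extends to Lipschitz
domains and bounded contrasts remains open.
\end{remark}

\section{Auxiliary results for the Helmholtz equation}
\label{sec:aux}
Let $\Phi(x,y)=e^{ik|x-y|}/(4\pi|x-y|)$. For a compactly supported complex
measure $\mu$ we put
\begin{equation}\label{eq:potential}
w_\mu(x)=\int\Phi(x,y)\,d\mu(y),\qquad
\hat\mu(\xi)=\int e^{-ik\xi\cdot y}\,d\mu(y).
\end{equation}
The far field of $w_\mu$ is $\hat\mu/(4\pi)$, an analytic function on $\Sp$. For
$d\mu=\psi\,dx$ with $\psi\in L^2(D)$ we have $\hat\mu|_\Gamma=H^*\psi$. Since
$(\Delta+k^2)w_\mu=-\mu$ in the sense of distributions,
\begin{equation}\label{eq:duality}
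\int\eta\,d\mu=-\int w_\mu\,(\Delta+k^2)\eta\,dx
\qquad\text{for }\eta\in C_c^\infty(\rz^3).
\end{equation}
We use the following standard facts, see Colton/Kress~\cite{CKr}. The operator
$H$ is injective. A radiating solution with vanishing far field vanishes on the
unbounded component of its domain (Rellich's lemma and unique continuation). If
$V$ denotes the integral operator on $L^2(D)$ with kernel $\Phi$, then
$I-k^2Vq$ is invertible and $v+u_v=(I-k^2Vq)^{-1}v$ in $D$.

The next proposition is known, see \cite[Chapters 1 and 4]{KG} and
\cite[Chapter 2]{CCH}. We include the short proof.

\begin{proposition}\label{prop:scat}
In the situation of Example~\ref{ex:scat} the following holds.
\begin{enumerate}
\item[(a)] There are $c>0$ and $\omega$ with $|\omega|=1$ such that
$\re\skp{\omega T_qv}{v}\ge c\norm{v}^2$ for $v\in\X$.
\item[(b)] The equivalence \eqref{eq:range} is valid.
\item[(c)] For $z\in D$ we have $\overline{v_z}\in\X$ and
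$H^*T_q^*\overline{v_z}=\phi_z$. If $\Gamma=-\Gamma$ and $\phi=\phi_z$ with
$z\in\rz^3$, then $r=r_*$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Green's formula gives
\[
4\pi\im\skp{T_qv}{v}=k^2\int_D\im q\,|v+u_v|^2\,dx
+k\norm{u_v^\infty}^2_{L^2(\Sp)}\ge0 .
\]
Suppose that $v_n\in\X$, $\norm{v_n}=1$, $\skp{T_qv_n}{v_n}\to0$ and
$v_n\rightharpoonup v$. Weak lower semicontinuity yields $u_v^\infty=0$. Since
$k$ is not a transmission eigenvalue, $v=0$. The operator
$T_q-\frac{k^2}{4\pi}q$ is compact, so $\int_Dq|v_n|^2\,dx\to0$. This contradicts
the assumption on $q$. Hence the numerical range of $PT_q|_\X$ has positive
distance from $0$. It is convex by the Toeplitz--Hausdorff theorem, and a
separating line provides $\omega$.

(b) For $z\in D$, choose a smooth function $\chi$ which vanishes near $z$ and
equals $1$ outside a compact subset of $D$. Then
$\psi=-(\Delta+k^2)(\chi\Phi(\cdot,z))$ satisfies $H^*\psi=\phi_z$. Conversely,
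let $H^*\psi=\phi_z$ and $d\mu=\psi\,dx$. By analyticity and Rellich's lemma,
$w_\mu=\Phi(\cdot,z)$ outside $\overline D\cup\{z\}$. Since $w_\mu$ is bounded,
this forces $z\in D$.

(c) The kernel $\Phi$ is symmetric, and $T_q=\frac{k^2}{4\pi}q(I-k^2Vq)^{-1}$.
Therefore $T_q^*\overline v=\overline{T_qv}$. By analyticity, the equations
$H^*\psi=0$ and $H^*\psi=\phi_z$ extend from $\Gamma$ to $\Sp$. Conjugation and
the substitution $\xi\mapsto-\xi$ then show that they hold for $\overline\psi$
whenever they hold for $\psi$. Thus the orthogonal complement $\X$ of the
nullspace of $H^*$ is invariant under conjugation, and the first claim follows.

If $\Gamma=-\Gamma$, put $(\mathcal Cg)(\xi)=\overline{g(-\xi)}$. This antilinear
isometric involution satisfies $H\mathcal Cg=\overline{Hg}$ and
$\mathcal C\phi_z=\phi_z$. Hence $\mathcal CA\mathcal C=A^*$ and
$\ell_\gamma^*=\mathcal C\ell_\gamma$.
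\end{proof}

\begin{lemma}\label{lem:reg}
If $\partial D$ is of class $C^\infty$ and $q\in C^\infty(\overline D)$, then
$v_z\in C^\infty(\overline D)$ for $z\in D$.
\end{lemma}
\begin{proof}
The far field of $u=u_{v_z}$ is $\phi_z$. So $u=4\pi\Phi(\cdot,z)$ outside
$\overline D$, and $u|_D\in W^{2,2}(D)$ has smooth Cauchy data on $\partial D$.
Since $|q|\ge q_0$, we have in $D$
\[
v_z+u=-\frac{(\Delta+k^2)u}{k^2q},\qquad(\Delta+k^2(1+q))(v_z+u)=0 .
\]
Consequently $\Delta^2u$ is a combination of derivatives of $u$ of order at most
three, with coefficients in $C^\infty(\overline D)$. The regularity theorem for
the biharmonic Dirichlet problem \cite[Chapter 2]{GGS} states that
$\Delta^2u\in W^{m-3,2}(D)$ and smooth Cauchy data imply $u\in W^{m+1,2}(D)$, for
$m\ge2$. By induction $u\in C^\infty(\overline D)$, and the first identity gives
the same for $v_z$.
\end{proof}

Finally we need a stability estimate for the continuation of a far field. Such
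estimates are classical, see Bushuyev~\cite{Bu}. We derive the required version
from the three-ball inequality: there are $\varrho_0>0$, $C\ge1$ and
$0<\theta<1$, depending only on $k$, such that
\begin{equation}\label{eq:three}
\sup_{2B}|w|\le C\Big(\sup_B|w|\Big)^{\theta}\Big(\sup_{4B}|w|\Big)^{1-\theta}
\end{equation}
for each ball $B$ of radius at most $\varrho_0$ and each bounded solution $w$ of
the Helmholtz equation in $4B$. Here $2B$ and $4B$ are the concentric dilates of
$B$. This is the three-spheres inequality of \cite{ARRV}, combined with interior
estimates.

\begin{lemma}\label{lem:small}
Let $K\subset\rz^3$ be compact with connected complement. Let $\mu$ be supported
in $K$, with total variation at most $1$ and
$\norm{\hat\mu}_{L^2(\Gamma)}\le e^{-L}$ for some $L\ge1$.
\begin{enumerate}
\item[(a)] On each compact set $K'\subset\rz^3\setminus K$ we have
$|w_\mu|\le Ce^{-b\sqrt L}$.
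\item[(b)] Let $K=\overline D$, with $\partial D$ of class $C^\infty$. There is
$\nu>0$ such that, on each bounded subset of $\rz^3\setminus\overline D$,
\[
|w_\mu(x)|\le Ch^{-1}e^{-bh^\nu\sqrt L},\qquad h=\dist(x,D).
\]
\end{enumerate}
The constants do not depend on $\mu$ and $L$.
\end{lemma}
\begin{proof}
Choose $R$ such that $K\subset\{|y|<R\}$.

1) \emph{From $\Gamma$ to $\Sp$.} Fix a closed cap $\Gamma'\subset\Gamma$ with
centre $e$. The function $\hat\mu$ is bounded by $1$ and has Lipschitz constant
at most $kR$ on $\Sp$. If $|\hat\mu|$ takes the value $a$ in $\Gamma'$, then
$|\hat\mu|\ge a/2$ on a cap of radius $ba$ contained in $\Gamma$. Thus
$\sup_{\Gamma'}|\hat\mu|\le Ce^{-L/2}$. For each unit vector $e'\perp e$, the
function $t\mapsto\hat\mu(e\cos t+e'\sin t)$ is entire. It is bounded by a fixed
constant for $|\im t|\le1$, and by $Ce^{-L/2}$ on a fixed real interval around
$0$. The two-constants theorem, applied in the strip slit along this interval,
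gives
\[
\sup_{\Sp}|\hat\mu|\le Ce^{-bL}.
\]

2) \emph{From $\Sp$ to the shell $2R\le|x|\le3R$.} Let $j_n$ and $h_n$ be the
spherical Bessel and Hankel functions, let $P_n$ be the Legendre polynomials, and
put
\[
Y_n(\xi)=(2n+1)\int j_n(k|y|)P_n(\xi\cdot y/|y|)\,d\mu(y).
\]
The Jacobi--Anger expansion and the addition theorem \cite[Chapter 2]{CKr} give
\[
\hat\mu=\sum_{n\ge0}(-i)^nY_n,\qquad
w_\mu(x)=\frac{ik}{4\pi}\sum_{n\ge0}h_n(k|x|)Y_n(x/|x|).
\]
We use the elementary bounds
\[
|j_n(t)|\le\frac{t^n}{(2n+1)!!},\qquad
|h_n(t)|\le\frac{e^t\,(2n-1)!!}{t^{n+1}}\qquad(t>0).
\]
They show that on the shell the $n$th term of $w_\mu$ is at most $C2^{-n}$. On
the other hand, $(-i)^nY_n$ is the component of $\hat\mu$ in the spherical
harmonics of degree $n$, so $|Y_n|\le(2n+1)\sup_{\Sp}|\hat\mu|$. The $n$th term
is therefore also at most $(C(n+1))^{n+1}e^{-bL}$. We use the second estimate for
$n\le\sqrt L$ and the first one for $n>\sqrt L$. This gives
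$|w_\mu|\le Ce^{-b\sqrt L}$ on the shell.

3) \emph{Proof of (a).} We have $|w_\mu(x)|\le1/(4\pi\dist(x,K))$. The set $K'$
can be reached from the shell by finitely many chains of small balls whose
fourfold dilates keep a positive distance from $K$. Repeated use of
\eqref{eq:three} proves (a).

4) \emph{Proof of (b).} Let $\mathbf n$ be the outer unit normal on $\partial D$.
Choose $0<h_0\le\min\{1,\varrho_0\}$ such that $\dist(x_0+s\mathbf n(x_0),D)=s$
for $x_0\in\partial D$ and $0<s\le2h_0$. For $h\ge h_0$ the claim follows from
(a). Otherwise write $x=x_0+h\mathbf n(x_0)$. Put $s_j=(9/8)^jh$, and let $N$ be
the first index with $s_N\ge h_0$. For $0\le j\le N$ let $B_j$ be the ball with
centre $x_0+s_j\mathbf n(x_0)$ and radius $s_j/8$.

Then $B_j\subset2B_{j+1}$, and $h|w_\mu|\le1$ on $4B_{j+1}$. By
\eqref{eq:three}, the numbers $a_j=h\sup_{B_j}|w_\mu|$ satisfy
$a_j\le Ca_{j+1}^\theta$. The ball $B_N$ lies in a fixed compact subset of the
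exterior, so $a_N\le Ce^{-b\sqrt L}$ by (a). Hence
\[
h|w_\mu(x)|\le a_0\le C^{1/(1-\theta)}a_N^{\theta^N}\le Ce^{-b\theta^N\sqrt L}.
\]
Finally $\theta^N\ge\theta(h/h_0)^\nu$ holds with $\nu=\log(1/\theta)/\log(9/8)$,
and this proves (b).
\end{proof}

\end{document}
```

Correction to the source above: two macros in the proof of Proposition 3.1 are garbled. Its first sentence should read: `Put $e=H\ell_\gamma-v$, so that $H^*Te+\gamma\ell_\gamma=0$.`
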